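\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Tr}{Tr}
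\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Int}{Int}

\title{Spherical Cohomological Hall Algebras and Odd Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the critical cohomological Hall algebra of a quiver with a convergent potential, taken along the nilpotent representations. Gaiotto, Grygoryev, and Li conjectured, in a form proposed by Davison, that every quiver without loops and $2$-cycles has an infinitely mutable potential for which this algebra is the spherical shuffle algebra. We construct odd reflections for spherical shuffle algebras and deduce that spherical generation is invariant under mutation. Propagation along mutations proves the conjecture for all quivers with a reddening sequence, and there it holds for every infinitely mutable potential. We then show that the conjecture is false in general: no potential on the Markov quiver gives a spherically generated algebra.
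\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}
Cohomological Hall algebras (CoHAs) were introduced by Kontsevich and Soibelman \cite{KS} as a mathematical model for algebras of BPS states. The CoHA of a quiver with zero potential is an explicit shuffle algebra. For a nonzero potential it is defined through vanishing cycles, and its character is a refined Donaldson--Thomas series. Davison and Meinhardt established PBW and wall-crossing theorems for these algebras \cite{DM}. Explicit descriptions of the product are known mainly for symmetric quivers, where one finds positive halves of Yangians.

The quivers of cluster theory have neither loops nor $2$-cycles. Derksen, Weyman, and Zelevinsky defined mutation of their potentials and proved that infinitely mutable potentials exist \cite{DWZ1}. The behaviour of Donaldson--Thomas series under mutation was studied by Kontsevich--Soibelman, Nagao, Efimov, and Davison \cite{KS,Nagao,Efimov,Davison18}. Keller expressed these series as products of quantum dilogarithms when the quiver has a reddening sequence \cite{Keller,KD}. Such sequences exist for acyclic quivers, for the quivers of marked surfaces other than once-punctured closed ones, and for many quivers of Lie theory \cite{KD}. Their existence is invariant under mutation \cite{Muller}.

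The same quivers describe BPS particles of four-dimensional $\mathcal N=2$ theories. Gaiotto, Grygoryev, and Li \cite{GGL} model line defects in these theories by bimodules over the CoHA $\cH(Q,W)$. They compute with the spherical shuffle algebra $\cS(Q)$, which is generated by the components of simple dimension vectors and involves no potential. They originally conjectured that $\cH(Q,W)=\cS(Q)$ for every infinitely mutable $W$. Davison \cite{Davison25} showed that this fails for the generic potential on the Markov quiver. Another infinitely mutable potential on that quiver passes his low-degree test, and on his proposal the conjecture was restated as follows \cite[Section~2.1]{GGL}.

\begin{conjecture*}
Every quiver $Q$ without loops and $2$-cycles has an infinitely mutable potential $W$ for which $\cH(Q,W)$ is spherically generated and coincides with $\cS(Q)$.
\end{conjecture*}

For acyclic quivers this is elementary, and \cite{GGL} reports checks of the resulting equality of characters in examples. We prove the conjecture for all quivers with a reddening sequence and disprove it in general.

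Our method for the first result comes from the work of Volkov and Stukopin on affine super Yangians \cite{VS}. They construct an odd reflection by a calculation near one isotropic vertex. Since the reflection changes a single positive root, its effect on the coproduct is an explicit rank-one term, and the coproduct formula can be carried along a chain of reflections. In a CoHA every vertex without loops is isotropic, in the sense that it generates an exterior algebra. The relation between odd reflections and mutation is known for the symmetric quivers of generalized conifolds \cite{LY,Bao}. Our quivers are not symmetric, so we construct the reflection anew.

The main results are as follows.

Theorem~\ref{thm:summand} shows that the spherical subalgebra of $\cH(Q,W)$ is isomorphic to $\cS(Q)$ for every potential. Spherical generation therefore becomes an equality of characters.

Theorem~\ref{thm:shuffle-mutation} uses the odd reflection to compute the change of the character of $\cS(Q)$ under mutation. Theorem~\ref{thm:critical-mutation} proves the same rule for the Betti numbers of $\cH(Q,W)$, following the approach of \cite{KS,Efimov,Davison18}. Hence spherical generation is invariant under mutation (Corollary~\ref{cor:invariance}). Theorem~\ref{thm:reddening} concludes that $\cH(Q,W)\cong\cS(Q)$ whenever $Q$ has a reddening sequence and $W$ is infinitely mutable.

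Theorem~\ref{thm:markov} shows that no potential on the Markov quiver gives a spherically generated CoHA. Every potential which passes the test in dimension $(1,1,1)$ fails in dimension $(2,2,2)$. This applies in particular to the ``type 4'' potential described as spherical in \cite[Section~2.1]{GGL}.

Mutation is defined only up to automorphisms of the completed path algebra, so we take the CoHA along the nilpotent representations. We allow all convergent potentials, including all polynomials, and treat both restriction to the nilpotent locus and supports in it. For a quasi-homogeneous potential the first version is the usual CoHA of all representations. We make no assertion about the CoHA of all representations for an inhomogeneous potential.

\section{Conventions and quiver data}\label{sec:conventions}
Varieties are complex and cohomology has rational coefficients. A quiver $Q$ is finite and has no loops. It is \emph{$2$-acyclic} if it also has no oriented $2$-cycles. Let $I$ be its vertex set, $a_{ij}$ the number of arrows $i\to j$, and $b_{ij}=a_{ij}-a_{ji}$. For $d,e\in\ZZ^I$ put
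\[
\chi(d,e)=\sum_i d_ie_i-\sum_{i,j}a_{ij}d_ie_j,\qquad
\langle d,e\rangle=\sum_{i,j}b_{ij}d_ie_j .
\]
The standard basis of $\ZZ^I$ is denoted by $\alpha_i$. For $d\in\NN^I$, the group $G_d=\prod_iGL(d_i)$ acts on the representation space $\Rep_d$. The affine quotient $M_d$ is a cone with vertex $0$. The fibre $\Nil_d\subset\Rep_d$ over $0$ consists of the nilpotent representations.

A potential is a formal linear combination of oriented cycles, taken up to rotation. A series of paths is \emph{convergent} if, for some $C$, the coefficient of every path of length $\ell\geq1$ has modulus at most $C^\ell$. \emph{All potentials below are convergent.} The function $f=\Tr W$ then descends to a holomorphic germ on $(M_d,0)$ \cite[Section~2]{Toda}, so it is defined near $\Nil_d$. A nilpotent representation is a critical point of $f$ if and only if all cyclic derivatives of $W$ vanish on it.

Let $Q$ be $2$-acyclic and $k\in I$. The premutation $Q^\dagger$ has a new arrow $[ba]$ for each path $ba$ of length two through $k$, and each arrow $a$ at $k$ is replaced by a reversed arrow $a^*$. Its potential is
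\[
W^\dagger=[W]+\sum_{a,b}[ba]\,a^*b^*,
\]
where $[W]$ is obtained by substituting $[ba]$ for $ba$. Deleting a maximal set of disjoint $2$-cycles from $Q^\dagger$ gives the mutated quiver $Q'=\mu_kQ$. Up to an automorphism of the completed path algebra, $W^\dagger$ is the sum of a nondegenerate quadratic potential in some of the arrows and a potential without quadratic terms in the others. The latter, its \emph{reduced part}, is unique up to formal equivalence \cite[Theorem~4.6]{DWZ1} and is called $\mu_k(Q,W)$.

The potential is \emph{infinitely mutable} if every sequence of mutations produces $2$-acyclic quivers. This is ensured by the nonvanishing of countably many nonzero polynomials in its coefficients \cite[Corollary~7.4]{DWZ1}. Generic coefficients of modulus at most one therefore give a convergent infinitely mutable potential on every $2$-acyclic quiver.

Characters take values in the completed quantum torus over $\ZZ((t))$ with $x^dx^e=t^{\langle d,e\rangle}x^{d+e}$. For a family of graded spaces $V=(V_d)$, put
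\begin{equation}\label{eq:character}
\ch V=\sum_{d,j}\dim V_d^j\;t^{\,j+\chi(d,d)}x^d,\qquad
\EE(d)=\prod_{m\geq0}(1+t^{2m+1}x^d).
\end{equation}
We call $j+\chi(d,d)$ the \emph{normalized degree}. For a sign $\epsilon$, define a linear involution of $\ZZ^I$ by
\[
\tau_\epsilon(\alpha_k)=-\alpha_k,\qquad
\tau_\epsilon(\alpha_j)=\alpha_j+\max(\epsilon b_{kj},0)\,\alpha_k\quad(j\neq k).
\]
It carries the skew form of $Q'$ to that of $Q$, and it acts on series through their exponents.

\begin{definition}\label{def:mutation-rule}
Series $Z$ for $Q$ and $Z'$ for $Q'$, supported in $\NN^I$, satisfy the \emph{mutation rule} at $k$ if, coefficientwise,
\begin{align}
\EE(\alpha_k)^{-1}Z&=\tau_+\bigl(Z'\,\EE(\alpha_k)^{-1}\bigr),\label{eq:rule-plus}\\
Z\,\EE(\alpha_k)^{-1}&=\tau_-\bigl(\EE(\alpha_k)^{-1}Z'\bigr).\label{eq:rule-minus}
\end{align}
\end{definition}
Exchanging $Q$ and $Q'$ exchanges the two equations. Each of $Z$ and $Z'$ determines the other.

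\section{The two algebras}\label{sec:two-algebras}
\begin{definition}\label{def:shuffle}
Let $\Sh_d$ be the space of polynomials over $\QQ$ in variables $z_{i,a}$, $i\in I$, $1\leq a\leq d_i$, which are symmetric for each $i$. Every variable has cohomological degree two. The \emph{shuffle algebra} $\Sh(Q)=\bigoplus_d\Sh_d$ has product
\[
F*F'=\sum_{\text{shuffles}}F(z')F'(z'')\prod_{i,j}\prod_{a,b}(z''_{j,b}-z'_{i,a})^{a_{ij}-\delta_{ij}} .
\]
The \emph{spherical shuffle algebra} $\cS(Q)$ is the subalgebra generated by the elements $x_{i,m}=z_{i,1}^m\in\Sh_{\alpha_i}$, $m\geq0$.
\end{definition}

We normalize vanishing cycles by
\[
\phi_f\mathcal K=(R\Gamma_{\{\operatorname{Re}f\leq0\}}\mathcal K)|_{f^{-1}(0)}.
\]
This functor preserves perversity and commutes with proper direct images, smooth inverse images, and Verdier duality. On a manifold, the stalk of $\phi_f\QQ$ is the cohomology of a small ball relative to the Milnor fibre. In particular $\phi_0$ is the identity.

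\begin{definition}\label{def:coha}
The \emph{CoHA} $\cH(Q,W)$ and its version with supports $\cH^{\nil}(Q,W)$ have components
\[
\cH_d=H^*_{G_d}(\Nil_d,\,i^*\phi_f\QQ),\qquad
\cH^{\nil}_d=H^*_{G_d}(\Nil_d,\,i^!\phi_f\QQ),
\]
where $i$ is the inclusion of $\Nil_d$. The product is that of \cite[Section~7]{KS}; see also \cite{DM}. It consists of the Thom--Sebastiani map, pullback to block triangular representations, and the Gysin map. The \emph{spherical subalgebra} of $\cH(Q,W)$ is generated by the components $\cH_{\alpha_i}$. If it is the whole algebra, $\cH(Q,W)$ is \emph{spherically generated}.
\end{definition}

Suppose that $W$ is quasi-homogeneous, that is, homogeneous for some positive weights on the arrows. The corresponding $\CC^\times$-action contracts $\Rep_d$ to the origin, so $\cH_d=H^*_{G_d}(\Rep_d,\phi_f\QQ)$. This is the usual CoHA.

The natural transformations $i^!\to i^!\phi_f\to i^*\phi_f\to i^*$ give maps
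\begin{equation}\label{eq:comparison-maps}
\cH^{\nil}(Q,0)\longrightarrow\cH^{\nil}(Q,W)\longrightarrow\cH(Q,W)
\xrightarrow{\ \beta\ }\cH(Q,0)=\Sh(Q).
\end{equation}
The last equality is \cite[Theorem~2]{KS}. The Thom--Sebastiani map is the external product of classes with supports \cite{Massey}, and the other two steps of the product are induced by morphisms of sheaves. All three steps commute with enlargement of supports. Thus the maps \eqref{eq:comparison-maps} are algebra homomorphisms. They are bijective in dimensions $\alpha_i$, because $\Rep_{\alpha_i}$ is a point. Write $\eta:\cH^{\nil}(Q,0)\to\cH(Q,W)$ for the composite of the first two.

\section{The spherical subalgebra}\label{sec:spherical-subalgebra}

\subsection{Smooth models}
A \emph{smooth model} of dimension vector $d$ is a variety $N=X/G_d$ with the following properties: $X$ is an invariant open subset of $\Rep_d\times F$ for a representation $F$ of $G_d$, the map $X\to N$ is a principal bundle, and the induced map $\pi:N\to M_d$ is projective. Put
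\begin{align*}
H(N,W)&=H^*(\pi^{-1}(0),\phi_f\QQ)=H^*\bigl((\phi_f\pi_*\QQ)_0\bigr),\\
\Int(N)&=\operatorname{im}\bigl(H^*_{\pi^{-1}(0)}(N)\to H^*(\pi^{-1}(0))\bigr).
\end{align*}
By the decomposition theorem \cite{BBD}, $\pi_*\QQ$ is a sum of shifted simple perverse sheaves. Let $\QQ_0$ be the skyscraper sheaf at $0$. A simple perverse sheaf $\cP\neq\QQ_0$ has its costalk at $0$ in positive degrees and its stalk in negative degrees. Hence $\Int(N)$ is the graded multiplicity space of $\QQ_0$ in $\pi_*\QQ$.

The basic examples are the noncommutative Hilbert schemes \cite{ER}. Let $E_m=\bigoplus_i\Hom(\CC^m,\CC^{d_i})$, and let $X_m\subset\Rep_d\times E_m$ be the locus where the framing generates the representation. Then $\pi_m:N_m=X_m/G_d\to M_d$ is a smooth model. Over every point of $\Rep_d$, the complement of $X_m$ has codimension greater than $m-\max_id_i$. Consequently
\begin{equation}\label{eq:approximation}
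\cH_d^j=H^j\bigl((\phi_f\pi_{m*}\QQ)_0\bigr)\qquad(m\gg j).
\end{equation}
The same holds for $\cH^{\nil}_d$ with the costalk, compatibly with \eqref{eq:comparison-maps}. This is the approximation by proper maps of \cite{DM}. In particular, the graded components are finite dimensional.

\begin{lemma}\label{lem:kirwan}
Let $N$ be a smooth model and $j\in\ZZ$. For all large $m$, the perverse sheaf ${}^pH^j(\pi_*\QQ)$ is a direct summand of ${}^pH^j(\pi_{m*}\QQ)$.
\end{lemma}

\begin{proof}
The variety $Y=(X_m\times F)/G_d$ is a vector bundle over $N_m$. Its map $q$ to $M_d$ thus satisfies $q_*\QQ=\pi_{m*}\QQ$. Let $Y^\circ\subset Y$ be the open subset where the component in $\Rep_d\times F$ lies in $X$, and let $\iota$ be the inclusion of its complement. Then $Y^\circ$ is also open in a vector bundle over $N$, with complement of large codimension. For large $m$ we obtain an exact sequence
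\[
{}^pH^j(\pi_{m*}\QQ)\longrightarrow{}^pH^j(\pi_*\QQ)\longrightarrow{}^pH^{j+1}(q_*\iota_*\iota^!\QQ)
\]
of mixed Hodge modules \cite{Saito}. The middle term is pure of weight $j$. The last has weights at least $j+1$, since $Y$ is smooth and $\iota^!$ and direct images do not lower weights. Hence the second map is zero and the first is surjective. Its source is semisimple.
\end{proof}

\subsection{Independence of the potential}
\begin{theorem}\label{thm:summand}
Let $W$ be any potential on $Q$.
\begin{enumerate}
\item The map $\beta$ restricts to an isomorphism from the spherical subalgebra of $\cH(Q,W)$ onto $\cS(Q)$.
\item For every smooth model $N$ of dimension vector $d$, the space $\Int(N)$ is a graded summand of $H(N,W)$. They are equal if $\cH_d$ lies in the spherical subalgebra.
\item Spherical generation of $\cH(Q,W)$ is equivalent to each of the equalities $\ch\cH(Q,W)=\ch\cS(Q)$ and $\ch\cH^{\nil}(Q,W)=\ch\cS(Q)$. When it holds, \eqref{eq:comparison-maps} gives algebra isomorphisms
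\[
\cH^{\nil}(Q,W)\cong\cH(Q,W)\cong\cS(Q).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Compute by \eqref{eq:approximation} and decompose $\pi_{m*}\QQ$. The maps \eqref{eq:comparison-maps} respect this decomposition, and they are isomorphisms on the summands $\QQ_0$. For a simple summand $\cP\neq\QQ_0$, the costalk of $\cP$ at $0$ lies in positive degrees. The stalk of the perverse sheaf $\phi_f\cP$ lies in nonpositive degrees. So $\eta$ vanishes on the contribution of $\cP$. Thus the image of $\eta$ is exactly the contribution of the skyscraper summands, and $\beta$ is injective on it. The spherical subalgebra lies in this image and maps onto $\cS(Q)$. This proves (1).

The first assertion of (2) follows from $\phi_f\QQ_0=\QQ_0$. Suppose that $\cH_d$ lies in the spherical subalgebra, so that $\eta$ is onto in dimension $d$. Let $\cP\neq\QQ_0$ occur in ${}^pH^j(\pi_*\QQ)$. By Lemma~\ref{lem:kirwan} it occurs in ${}^pH^j(\pi_{m*}\QQ)$ for all large $m$. Its contribution to $\cH_d$ must vanish, so $(\phi_f\cP)_0=0$. This proves (2).

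By (1), spherical generation is equivalent to the first equality in (3). In each degree, the skyscraper contribution has dimension at least that of $\cS(Q)$. By Lemma~\ref{lem:kirwan}, the first equality therefore holds if and only if these dimensions agree and $\phi_f\cP$ has zero stalk at $0$ for every simple summand $\cP\neq\QQ_0$ of every $\pi_{m*}\QQ$. The second equality is the same condition with costalks. The set of these summands is closed under Verdier duality, so the two conditions are equivalent. When they hold, both algebras reduce to the skyscraper contribution.
\end{proof}

\section{Odd reflections of spherical shuffle algebras}\label{sec:odd-reflections}
Throughout this section $Q$ is $2$-acyclic and $k\in I$ is fixed.

\begin{theorem}\label{thm:shuffle-mutation}
The series $\ch\cS(Q)$ and $\ch\cS(\mu_kQ)$ satisfy the mutation rule at $k$.
\end{theorem}

\subsection{The exterior algebra at a vertex}
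For $n\in\NN^I$ with $n_k=0$, let $K_n$ be $\Sh_n$ with its ordinary commutative product. Put
\[
P_n(u)=\prod_{j,b}(u-z_{j,b})^{a_{kj}},\qquad
R_n(u)=\prod_{j,b}(u-z_{j,b})^{a_{jk}},
\]
and let $p$ and $r$ be their degrees. They involve disjoint sets of variables, so their resultant is nonzero. We identify $\bigoplus_s\Sh_{n+s\alpha_k}$ with the exterior algebra $\bigwedge_{K_n}K_n[u]$ by
\[
g_1\wedge\dots\wedge g_s\longmapsto\frac{\det(g_a(z_{k,b}))}{\prod_{a<b}(z_{k,b}-z_{k,a})}.
\]
Let $S_n\subset\bigwedge_{K_n}K_n[u]$ correspond to $\bigoplus_s\cS(Q)_{n+s\alpha_k}$. Expansion of the determinant along a row gives
\begin{equation}\label{eq:k-multiplication}
x_{k,m}*\omega=\pm\,u^mP_n\wedge\omega,\qquad
\omega*x_{k,m}=\pm\,u^mR_n\wedge\omega .
\end{equation}
Here and below the signs depend only on the dimension vectors.

For $j\neq k$ with $n_j>0$, we have $K_n\subset K_{n-\alpha_j}[z]$, where $z=z_{j,n_j}$. Define the $K_n$-linear map
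\[
\tr:K_{n-\alpha_j}[z]\longrightarrow K_n,\qquad
\tr h=\sum_{b=1}^{n_j}\frac{h|_{z\leftrightarrow z_{j,b}}}{\prod_{c\neq b}(z_{j,b}-z_{j,c})},
\]
and apply it to forms coefficientwise. Let $m_g$ be the endomorphism of an exterior algebra which multiplies every wedge factor by $g$. For $\omega\in S_{n-\alpha_j}$, the shuffle formula reads
\begin{equation}\label{eq:j-multiplication}
x_{j,m}*\omega=\pm\tr\bigl(z^mD_j(z)\,m_{(u-z)^{a_{jk}}}\omega\bigr),\qquad
D_j(z)=\prod_{l\neq k}\prod_b(z-z_{l,b})^{a_{jl}} .
\end{equation}

\begin{lemma}\label{lem:splitting}
The space $S_n$ is a $K_n$-module, and it is preserved by contraction with every $K_n$-linear functional on $K_n[u]$. For $F\in\{P_n,R_n\}$, put $S_n^F=S_n\cap\bigwedge K_n[u]_{<\deg F}$. The wedge product gives an isomorphism
\begin{equation}\label{eq:splitting}
{\textstyle\bigwedge_{\QQ}}\bigl(F\cdot\QQ[u]\bigr)\otimes_\QQ S_n^F\cong S_n .
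\end{equation}
In particular, $S_n^F$ maps isomorphically onto the image of $S_n$ in $\bigwedge(K_n[u]/F)$.
\end{lemma}

\begin{proof}
A product of generators is the symmetrization of a monomial times a fixed kernel. A symmetric polynomial can be moved inside the symmetrization, so $S_n$ is a $K_n$-module.

For contractions it suffices to treat the functionals $\lambda$ which extract a coefficient of $u$. We use induction on the length of a product of generators. The anticommutator of contraction by $\lambda$ with $u^mP_n\wedge$ lies in $K_n$. In \eqref{eq:j-multiplication}, contraction by $\lambda$ commutes with $\tr$. Moving it past $m_g$ replaces $\lambda$ by $h\mapsto\lambda(gh)$, which is a $\QQ[z]$-combination of coefficient functionals. This completes the induction.

Write $\omega\in S_n$ uniquely as $\sum_J\xi_J\wedge\omega_J$. Here $\xi_J$ is the wedge product of the $u^mF$ with $m$ in a finite set $J$, and $\omega_J\in\bigwedge K_n[u]_{<\deg F}$. Choose $J$ maximal with $\omega_J\neq0$. Contracting by the functionals dual to $u^mF$, $m\in J$, shows that $\omega_J\in S_n$. By \eqref{eq:k-multiplication}, also $\xi_J\wedge\omega_J\in S_n$. Subtracting this term and repeating proves \eqref{eq:splitting}.
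\end{proof}

Consider a form of exterior degree $s$ and total polynomial degree $D$, where $\deg u=1$. Its cohomological degree is $2D-s(s-1)$, so its normalized degree is
\begin{equation}\label{eq:normalized-degree}
2D-s(p+r-1)+\chi(n,n).
\end{equation}
Multiplication by $u^mP_n$ raises this by $2m+1+p-r$, and multiplication by $u^mR_n$ raises it by $2m+1+r-p$. Since $\langle\alpha_k,n\rangle=p-r$, Lemma~\ref{lem:splitting} gives
\begin{equation}\label{eq:shuffle-factorization}
\ch\cS(Q)=\EE(\alpha_k)\,\ch S^P=\ch S^R\;\EE(\alpha_k),
\end{equation}
where $S^P=\bigoplus_nS_n^{P_n}$ and $S^R=\bigoplus_nS_n^{R_n}$.

All of this applies to $Q^\dagger$, whose modules we denote by $S_n^\dagger$. For that quiver the roles of $P_n$ and $R_n$ are exchanged, and $D_j(z)$ is replaced by $D_j(z)P_n(z)^{a_{jk}}$.

\subsection{The rank-one reflection}
Let $K$ be a domain, and let $P,R\in K[u]$ be monic with nonzero resultant. Put $p=\deg P$ and $\Lambda_P=\bigwedge_K(K[u]/P)$. Let $\Res$ be the coefficient of $u^{-1}$ in the expansion at infinity. For $g\in K[u]$, define operators on $\Lambda_P$ by
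\[
\iota_g=\text{contraction with }h\mapsto\Res(gh/P),\qquad
\varepsilon_g=gR\wedge{}.
\]
The pairing $\Res(gh/P)$ on $K[u]/P$ has determinant $\pm1$, so every contraction is some $\iota_g$. These operators satisfy $\iota_g\varepsilon_h+\varepsilon_h\iota_g=\Res(ghR/P)$. They are the two root currents at an isotropic vertex with Cartan current $R/P$. Define
\[
\star(g_1\wedge\dots\wedge g_s)=\iota_{g_1}\cdots\iota_{g_s}(1\wedge u\wedge\dots\wedge u^{p-1}),\qquad
T_{P,R}=m_R\circ\star .
\]
We call $T_{P,R}$ the \emph{odd reflection}. The next lemma describes its effect at the reflected vertex and at the two kinds of neighbours.

\begin{lemma}\label{lem:reflection}
The map $T=T_{P,R}$ is injective, and
\begin{equation}\label{eq:reflection-vertex}
T\varepsilon_g=\iota_gT,\qquad T\iota_g=\varepsilon_gT .
\end{equation}
Let $\rho\in K[u]$ be monic of degree $a$. Put $\xi=P\wedge uP\wedge\dots\wedge u^{a-1}P\in\Lambda_{P\rho}$, and let $j_\rho:\Lambda_P\to\Lambda_{P\rho}$ multiply every wedge factor by $\rho$. For homogeneous $\omega\in\Lambda_P$,
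\begin{align}
T_{P,R\rho}(m_\rho\omega)&=\det(\rho\mid K[u]/P)\;T_{P,R}(\omega),\label{eq:reflection-incoming}\\
T_{P\rho,R}(\xi\wedge\omega)&=\pm j_\rho T_{P,R}(\omega).\label{eq:reflection-outgoing}
\end{align}
The form $\xi\wedge\omega$ is independent of the lift of $\omega$ to $\Lambda_{P\rho}$.
\end{lemma}

\begin{proof}
By definition $\star(g\wedge\omega)=\iota_g{\star\omega}$. We also have $\star(\iota_g\omega)=g\wedge\star\omega$. Indeed, both sides vanish for $\omega=1$, and the Clifford relation gives the induction step from $\omega$ to $h\wedge\omega$. Hence $\star^2$ commutes with wedge products. As $\star^2(1)=\pm1$, the map $\star$ is bijective. The map $m_R$ is injective because the resultant is nonzero. The identities
\[
\iota_gm_h=m_h\iota_{gh},\qquad m_h(g\wedge\omega)=gh\wedge m_h\omega
\]
now give \eqref{eq:reflection-vertex}. The first of them also gives
\[
m_\rho{\star}\,m_\rho(g_1\wedge\dots\wedge g_s)
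=\iota_{g_1}\cdots\iota_{g_s}m_\rho(1\wedge\dots\wedge u^{p-1}),
\]
which proves \eqref{eq:reflection-incoming}.

The top form of $\Lambda_{P\rho}$ equals $1\wedge\dots\wedge u^{a-1}\wedge j_\rho(1\wedge\dots\wedge u^{p-1})$. On $\Lambda_{P\rho}$, the operator $\iota_{u^lP}$ contracts with $h\mapsto\Res(u^lh/\rho)$, which vanishes on multiples of $\rho$. The product of these operators for $0\leq l<a$ therefore sends the top form to $\pm j_\rho(1\wedge\dots\wedge u^{p-1})$. Since $j_\rho$ commutes with every $\iota_g$ and with $m_R$, we obtain \eqref{eq:reflection-outgoing}.
\end{proof}

\subsection{Locality and passage to the whole quiver}
Let $\overline S_n$ and $\overline S{}^\dagger_n$ be the images of $S_n$ and $S_n^\dagger$ in $\Lambda_{P_n}$. They can be compared by adding one vertex at a time.

\begin{proposition}\label{prop:reflection}
The odd reflection $T=T_{P_n,R_n}$ maps $\overline S_n$ isomorphically onto $\overline S{}^\dagger_n$.
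\end{proposition}

\begin{proof}
Call a submodule \emph{stable} if all $\iota_g$ and $\varepsilon_g$ preserve it, and let $\langle X\rangle$ be the stable submodule generated by $X$. By \eqref{eq:reflection-vertex}, $T\langle X\rangle=\langle TX\rangle$. Both $\overline S_n$ and $\overline S{}^\dagger_n$ are stable, by \eqref{eq:k-multiplication} and Lemma~\ref{lem:splitting}.

We use induction on $n$. For $n=0$ both spaces are $\QQ$ and $T$ is the identity. For $n\neq0$, every product of generators has a first factor $x_{j,m}$ with $j\neq k$. Let $L_j\subset\Lambda_{P_n}$ be the image of $\sum_mx_{j,m}*S_{n-\alpha_j}$, and define $L_j^\dagger$ in the same way for $Q^\dagger$. By \eqref{eq:k-multiplication},
\[
\overline S_n=\sum_j\langle L_j\rangle,\qquad \overline S{}^\dagger_n=\sum_j\langle L_j^\dagger\rangle .
\]
It suffices to prove $T\langle L_j\rangle=\langle L_j^\dagger\rangle$ for each $j$.

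Write $n'=n-\alpha_j$ and extend scalars to $K_{n'}[z]$. The maps $T$, $\iota_{u^l}$, and $\varepsilon_{u^l}$ are defined over $K_n$. They therefore commute with $\Phi(\omega)=\tr(D_j(z)\omega)$. Since $Q$ is $2$-acyclic, there are two cases.

Suppose $a_{kj}=0$, and put $\rho=(u-z)^{a_{jk}}$. Then $P_n=P_{n'}$ and $R_n=R_{n'}\rho$. By \eqref{eq:j-multiplication},
\[
L_j=\Phi\bigl(m_\rho\overline S_{n'}[z]\bigr),\qquad
L_j^\dagger=\Phi\bigl(P_n(z)^{a_{jk}}\,\overline S{}^\dagger_{n'}[z]\bigr).
\]
The determinant in \eqref{eq:reflection-incoming} is $\pm P_n(z)^{a_{jk}}$. The induction hypothesis gives $TL_j=L_j^\dagger$.

Suppose $a_{jk}=0$, and put $a=a_{kj}$ and $\rho=(u-z)^a$. Then $P_n=P_{n'}\rho$ and $R_n=R_{n'}$. By \eqref{eq:splitting}, the image of $S_{n'}[z]$ in $\Lambda_{P_n}$ is spanned by the products of $S_{n'}^{P_{n'}}[z]$ with wedge monomials in $P_{n'},\dots,u^{a-1}P_{n'}$. This image is stable, and contractions produce all of it from $\xi\wedge\overline S_{n'}[z]$. Hence
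\[
L_j=\bigl\langle\Phi(\xi\wedge\overline S_{n'}[z])\bigr\rangle,\qquad
L_j^\dagger=\Phi\bigl(j_\rho\overline S{}^\dagger_{n'}[z]\bigr).
\]
Now \eqref{eq:reflection-outgoing} and the induction hypothesis give $TL_j=\langle L_j^\dagger\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shuffle-mutation}]
The map $T$ sends the degrees $(s,D)$ to
\[
\Bigl(p-s,\ D+\tfrac12p(p-1)-s(p-1)+r(p-s)\Bigr).
\]
This raises $2D-s(p+r-1)$ by $pr$. The arrows $[ba]$ lower $\chi(n,n)$ by $pr$. By \eqref{eq:normalized-degree}, $T$ therefore preserves the normalized degree. On dimension vectors it acts by $\tau_+$. Apply the first factorization in \eqref{eq:shuffle-factorization} to $Q$ and the second to $Q^\dagger$. Proposition~\ref{prop:reflection} then gives \eqref{eq:rule-plus} for $\ch\cS(Q)$ and $\ch\cS(Q^\dagger)$.

Adding a $2$-cycle between $i$ and $j$ multiplies every product of generators of dimension $d$ by $\pm\prod_{a,b}(z_{i,a}-z_{j,b})$. This factor has cohomological degree $2d_id_j$, and $\chi(d,d)$ decreases by the same number. Hence $\ch\cS(Q^\dagger)=\ch\cS(\mu_kQ)$. Finally, \eqref{eq:rule-minus} follows by exchanging $Q$ and $\mu_kQ$.
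\end{proof}

\section{Mutation of critical cohomology}\label{sec:critical-mutation}
\begin{theorem}\label{thm:critical-mutation}
Suppose that $Q$ and the quiver of $\mu_k(Q,W)$ are $2$-acyclic. Then $\mu_k(Q,W)$ has a convergent representative $(Q',W')$ for which $\ch\cH(Q,W)$ and $\ch\cH(Q',W')$ satisfy the mutation rule at $k$.
\end{theorem}

The proof has three steps, whose ideas appear in \cite{KS,Efimov,Davison18,DM}. We give them in full because we need Betti numbers, and no purity of $\cH(Q,W)$ is assumed.

\subsection{Splitting off one vertex}
In this subsection we assume only that no $2$-cycle passes through $k$, so the discussion applies to $Q^\dagger$ as well. For a representation $V$ put
\[
V_{\inn}=\bigoplus_{a:j\to k}V_j,\qquad V_{\out}=\bigoplus_{b:k\to j}V_j .
\]
Define $\cH_d^{\inn}$ and $\cH_d^{\out}$ in the same way as $\cH_d$, using the open subsets of $\Rep_d$ where $V_{\inn}\to V_k$ is surjective and where $V_k\to V_{\out}$ is injective, respectively.

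Let $\overline Q$ be the quiver on $I\setminus\{k\}$ consisting of the arrows not incident to $k$ and the arrows $[ba]$. It has no loops. A representation $\overline V$ of $\overline Q$ includes a map $\mu:V_{\inn}\to V_{\out}$ with entries $[ba]$. Every $V$ determines such a $\overline V$, and $V$ is nilpotent if and only if $\overline V$ is. The function $f$ is the pullback of $\bar f=\Tr[W]$. The quotient of the injective locus by $GL(d_k)$ is
\[
\mathcal X_d=\{(\overline V,U):\ \mu(V_{\inn})\subset U\subset V_{\out},\ \dim U=d_k\}.
\]
It is smooth and projective over the representation space of $\overline Q$.

\begin{lemma}\label{lem:wall-crossing}
One has $\ch\cH=\EE(\alpha_k)\,\ch\cH^{\out}=\ch\cH^{\inn}\;\EE(\alpha_k)$.
\end{lemma}

\begin{proof}
Let $n$ be the restriction of $d$ to $I\setminus\{k\}$, and let $\overline M$ be the affine quotient for $(\overline Q,n)$. Let $\mathcal K_d$ and $\mathcal K_d^{\out}$ be the direct images on $\overline M$ of the constant sheaves on $[\Rep_d/G_d]$ and $[\mathcal X_d/G_n]$. The map $M_d\to\overline M$ is finite, being a map of cones whose central fibre is a point. In any bounded range of degrees, both complexes are therefore computed by projective maps from smooth varieties: use the framings in \eqref{eq:approximation} for $Q$ and for $\overline Q$, respectively. So both are pure of weight zero, and applying $(\phi_{\bar f}\,\cdot\,)_0$ to them gives $\cH_d$ and $\cH_d^{\out}$.

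Stratify $\Rep_d$ by $s=\dim\ker(V_k\to V_{\out})$, and put $e=d-s\alpha_k$. The stratum is smooth of codimension $c=-\chi(s\alpha_k,e)$. Passing to the kernel and the quotient representation maps its stack to $BGL(s)\times[\mathcal X_e/G_n]$. This map is compatible with the maps to $\overline M$, and its fibres are quotients of affine spaces by vector groups. Thus $\mathcal K_d$ is an iterated extension of the complexes
\[
H^*(BGL(s))\otimes\mathcal K_e^{\out}[-2c](-c).
\]
These are pure of weight zero, so the connecting maps in perverse cohomology vanish. By semisimplicity, $\mathcal K_d$ is their direct sum.

Apply $(\phi_{\bar f}\,\cdot\,)_0$ and take characters. The first equality follows from
\[
2c+\chi(d,d)=s^2+\chi(e,e)+\langle s\alpha_k,e\rangle,\qquad
\EE(\alpha_k)=\sum_{s\geq0}\frac{t^{s^2}x^{s\alpha_k}}{(1-t^2)\cdots(1-t^{2s})}.
\]
The second is the first for the opposite quiver.
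\end{proof}

\subsection{Premutation}
\begin{lemma}\label{lem:premutation}
There are isomorphisms preserving the normalized degree
\[
\cH_d^{\out}(Q,W)\cong\cH^{\inn}_{\tau_+d}(Q^\dagger,W^\dagger),\qquad
\cH_d^{\inn}(Q,W)\cong\cH^{\out}_{\tau_-d}(Q^\dagger,W^\dagger).
\]
\end{lemma}

\begin{proof}
The two statements are exchanged by passing to opposite quivers, so we prove the first. For $Q^\dagger$, the quotient of the surjective locus by the general linear group at $k$ is
\[
\mathcal Y=\{(\overline V,U,\gamma):\ U\subset V_{\out},\ \dim U=d_k,\ \gamma\in\Hom(V_{\out}/U,V_{\inn})\}.
\]
Let $\bar\mu:V_{\inn}\to V_{\out}/U$ be induced by $\mu$. The trace of $W^\dagger$ is $f^\dagger=\bar f+\Tr(\gamma\bar\mu)$. The smooth subvariety $\mathcal Y_0=\{\bar\mu=0\}$ has codimension $c=\dim\Hom(V_{\inn},V_{\out}/U)$. It is a vector bundle $q:\mathcal Y_0\to\mathcal X_d$ of rank $c$, and $f^\dagger=f\circ q$ on it. Applying $\phi_{f^\dagger}$ to the Gysin morphism gives a $G_n$-equivariant map
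\begin{equation}\label{eq:gysin}
q^*\phi_f\QQ_{\mathcal X_d}[-2c]\longrightarrow\phi_{f^\dagger}\QQ_{\mathcal Y}.
\end{equation}

Differentiating in $\gamma$ shows that $\Crit f^\dagger\subset\mathcal Y_0$. Near a point of $\mathcal X_d$, use the entries of $\bar\mu$ as transverse coordinates, and write $\bar f=f+\Tr(g\bar\mu)$ with $g$ holomorphic. Then
\[
f^\dagger=f+\Tr(\gamma'\bar\mu),\qquad\gamma'=\gamma+g .
\]
Hence $q$ restricts to a homeomorphism $\Crit f^\dagger\to\Crit f$. The vanishing cohomology of the quadratic form $\Tr(\gamma'\bar\mu)$ is spanned by the class of the maximal isotropic subspace $\bar\mu=0$. By the Thom--Sebastiani theorem, \eqref{eq:gysin} is an isomorphism on $\Crit f^\dagger$.

It remains to match the nilpotent loci. If a representation of $Q^\dagger$ is nilpotent, so is $\overline V$. Conversely, at a critical point $a^*b^*=-\partial_{[ba]}[W]$. This is a combination of paths of positive length in $\overline Q$, because $\overline Q$ has no loops. A critical point with nilpotent $\overline V$ is therefore nilpotent.

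Taking equivariant cohomology of the nilpotent critical loci gives an isomorphism which raises the degree by $2c$. Since $\dim\mathcal Y=\dim\mathcal X_d+2c$, the Euler form decreases by $2c$.
\end{proof}

\subsection{Reduction}
The differential calculus of convergent potentials is developed in \cite{HK}. We need only the following statement.

\begin{lemma}\label{lem:reduction}
The reduced part of $(Q^\dagger,W^\dagger)$ has a convergent representative $(Q',W')$ with $\ch\cH(Q',W')=\ch\cH(Q^\dagger,W^\dagger)$.
\end{lemma}

\begin{proof}
After a linear change of arrows, $W^\dagger=\sum_lu_lv_l+W_{\geq3}$, where the $u_l,v_l$ are distinct arrows and $W_{\geq3}$ has order at least three. Let $y$ denote the remaining arrows, which form $Q'$. Consider the equations
\[
u_l=-\partial_{v_l}W_{\geq3},\qquad v_l=-\partial_{u_l}W_{\geq3}
\]
in the Banach algebra of series $\sum c_ww$ in $y$ with norm $\sum|c_w|\varrho^{\operatorname{length}(w)}$. Their right sides have order at least two. For small $\varrho$ they define a contraction of the ball of radius $\varrho$. So there is a convergent solution $u(y),v(y)$ of order at least two.

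The substitution $u\mapsto u+u(y)$, $v\mapsto v+v(y)$ induces an equivariant biholomorphism near the nilpotent locus and preserves that locus. It turns $W^\dagger$ into
\[
W'(y)+\sum_lu_lv_l+W'',
\]
where $W'$ is convergent of order at least three. Every term of $W''$ has length at least three and contains at least two of the letters $u,v$. The successive formal substitutions in $u,v$ from the proof of \cite[Theorem~4.6]{DWZ1} remove $W''$ and leave $W'$ unchanged. Thus $(Q',W')$ represents the reduced part.

At a nilpotent critical point, let $J$ be the nilpotent algebra of operators generated by the arrows, and let $L\subset J$ be the ideal generated by $u,v$. The critical equations give $L=JL+LJ$, so $L=0$. All nilpotent critical points therefore lie in the subspace $u=v=0$.

Let $U$ be the space of the matrices $u,v$, and let $h_y$ be the Hessian along $U$ at $(y,0)$. The $G_d$-module $U$ is self-dual, so $\det h_y$ is an invariant holomorphic function. It is nonzero at $y=0$. Hence it is nonzero, and has an invariant square root, near the nilpotent locus of $Q'$. By the Morse lemma with parameters, the vanishing cycle complexes of $W^\dagger$ and $W'$ differ there by the shift $[-\dim U]$ and by the sign local system of square roots of $\det h_y$; see \cite[Theorem~5.4]{BBDJS}. This local system is trivial. The Euler forms differ by $\dim U$, so the characters agree.
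\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical-mutation}]
Apply Lemma~\ref{lem:wall-crossing} to $Q$ and to $Q^\dagger$. Lemma~\ref{lem:premutation} then gives \eqref{eq:rule-plus} and \eqref{eq:rule-minus} with $Z'=\ch\cH(Q^\dagger,W^\dagger)$. Lemma~\ref{lem:reduction} identifies this series with $\ch\cH(Q',W')$.
\end{proof}

\section{Comparison and propagation along mutations}\label{sec:propagation}
\begin{corollary}\label{cor:invariance}
In the situation of Theorem~\ref{thm:critical-mutation}, $\cH(Q,W)$ is spherically generated if and only if $\cH(Q',W')$ is.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:shuffle-mutation} and \ref{thm:critical-mutation}, the characters of $\cS$ and $\cH$ change by the same invertible rule. Apply Theorem~\ref{thm:summand}(3).
\end{proof}

Let $Q_0=Q$ and $Q_s=\mu_{k_s}Q_{s-1}$ for $1\leq s\leq\ell$. Define automorphisms $\sigma_s$ of $\ZZ^I$ recursively, starting from $\sigma_0=\mathrm{Id}$. By sign-coherence \cite{DWZ2}, the vector $c_s=\sigma_{s-1}(\alpha_{k_s})$ lies in $\epsilon_s\NN^I$ for a sign $\epsilon_s$. Put $\sigma_s=\sigma_{s-1}\tau_{\epsilon_s}$, where $\tau_{\epsilon_s}$ is formed for $(Q_{s-1},k_s)$. The vectors $\sigma_s(\alpha_i)$ are the usual $c$-vectors. The sequence is \emph{reddening} if $\sigma_\ell(\NN^I)\subset-\NN^I$.

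\begin{theorem}\label{thm:reddening}
Let $Q$ be a $2$-acyclic quiver with a reddening sequence, and let $W$ be any infinitely mutable potential. Then $\cH(Q,W)$ is spherically generated, and
\[
\cH^{\nil}(Q,W)\cong\cH(Q,W)\cong\cS(Q)
\]
as graded algebras. Their common character is
\begin{equation}\label{eq:dilogarithms}
\EE(\epsilon_1c_1)^{\epsilon_1}\,\EE(\epsilon_2c_2)^{\epsilon_2}\cdots\EE(\epsilon_\ell c_\ell)^{\epsilon_\ell}.
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:critical-mutation} supplies potentials $W_s$ on $Q_s$, with $W_0=W$. Let $(Z_s)$ be either of the sequences $\sigma_s(\ch\cS(Q_s))$ and $\sigma_s(\ch\cH(Q_s,W_s))$. The series $Z_s$ has constant term one and is supported in $C_s=\sigma_s(\NN^I)$. The mutation rule gives a series $B_s$ with constant term one, supported in $C_{s-1}\cap C_s$, such that
\begin{equation}\label{eq:one-step}
\begin{aligned}
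Z_{s-1}&=\EE(c_s)B_s,& Z_s&=B_s\,\EE(-c_s)&&\text{if }\epsilon_s=+,\\
Z_{s-1}&=B_s\,\EE(c_s),& Z_s&=\EE(-c_s)B_s&&\text{if }\epsilon_s=-.
\end{aligned}
\end{equation}

Write $|d|=\sum_id_i$. Let $Z$ be a series with constant term one, supported in a submonoid of some $C_s$. It factors uniquely as $Z=Z^+Z^-$, where both factors have constant term one, the other terms of $Z^+$ have $|d|>0$, and the terms of $Z^-$ have $|d|\leq0$. The factors are found recursively and are supported in the same submonoid.

Apply this factorization to \eqref{eq:one-step}. If $\epsilon_s=+$, then $Z_{s-1}^+=\EE(c_s)B_s^+$ and $Z_s^+=B_s^+$. If $\epsilon_s=-$, then $Z_{s-1}^+=B_s^+$ and $Z_s^+=\EE(-c_s)B_s^+$. In both cases
\[
Z_{s-1}^+=\EE(\epsilon_sc_s)^{\epsilon_s}Z_s^+ .
\]
Each coefficient of this product is a finite sum, which does not depend on the completion used. Since the sequence is reddening, $Z_\ell^+=1$. Descending induction shows that every $Z_s^+$ is supported in $\NN^I$ and that $Z_0=Z_0^+$ equals \eqref{eq:dilogarithms}.

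This holds for both sequences, so $\ch\cH(Q,W)=\ch\cS(Q)$. Theorem~\ref{thm:summand}(3) completes the proof.
\end{proof}

The proof uses mutability of $W$ only along the chosen sequence. Formula \eqref{eq:dilogarithms} identifies the character of $\cS(Q)$ with Keller's product, as expected in \cite{GGL}.

\begin{corollary}\label{cor:smooth-models}
Under the hypotheses of Theorem~\ref{thm:reddening}, $H(N,W)=\Int(N)$ for every smooth model $N$. In particular, this graded space is independent of $W$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:reddening} with Theorem~\ref{thm:summand}(2).
\end{proof}

\section{The Markov quiver}\label{sec:markov}
In this section $Q$ has vertices $1,2,3$ and arrows
\[
a_1,a_2:1\to2,\qquad b_1,b_2:2\to3,\qquad c_1,c_2:3\to1 .
\]
Paths are composed from right to left. Put $\delta=(1,1,1)$.

\begin{theorem}\label{thm:markov}
For every potential $W$ on the Markov quiver, at least one of $\cH_\delta$ and $\cH_{2\delta}$ is not contained in the spherical subalgebra. Consequently neither $\cH(Q,W)$ nor $\cH^{\nil}(Q,W)$ has the character of $\cS(Q)$.
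\end{theorem}

\subsection{Two smooth models}
Put $\theta(e)=e_1+3e_2-4e_3$. For $0\leq e\leq2\delta$, one has $\theta(e)=0$ only when $e$ is a multiple of $\delta$. A representation of dimension $n\delta$ is \emph{semistable} if $\theta\leq0$ on all its subrepresentations. For $n=1,2$, let $Y_n$ be the moduli space of pairs $(V,v)$, where $V$ is semistable of dimension $n\delta$ and $v\in V_1$ lies in no proper subrepresentation with $\theta=0$. These are smooth models \cite{ER}. Let $\Gamma_n\subset Y_n$ be the set of critical points of $f$ in $\pi^{-1}(0)$. It consists of the pairs for which $V$ is nilpotent and satisfies the Jacobian relations.

The variety $Y_1$ parametrizes representations with $(a_1,a_2)\neq0$ and $(b_1,b_2)\neq0$. It is the total space of $\mathcal O(-1,-1)^{\oplus2}$ over $\PP^1\times\PP^1$, and $\pi^{-1}(0)$ is the zero section. The space $\Int(Y_1)$ is the image of multiplication by the Euler class, which is nonzero. Hence
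\begin{equation}\label{eq:interior-one}
\Int(Y_1)\text{ is one dimensional and lies in degree }4 .
\end{equation}
On $Y_1$ we have
\begin{equation}\label{eq:abelian-potential}
f=c_1g_1(a,b)+c_2g_2(a,b)+(\text{terms of order}\geq2\text{ in }c),
\end{equation}
where the bilinear forms $g_1,g_2$ come from the cubic part of $W$. Thus $\Gamma_1=\{g_1=g_2=0\}\subset\PP^1\times\PP^1$.

\begin{lemma}\label{lem:euler}
One has $\dim H(Y_n,W)\geq\chi_{\mathrm{top}}(\Gamma_n)$.
\end{lemma}

\begin{proof}
By A'Campo's theorem \cite{ACampo}, the monodromy of the Milnor fibre at a critical point of a holomorphic function on a manifold has Lefschetz number zero. Its Lefschetz number on the stalk of $\phi_f\QQ$ is therefore one at the points of $\Gamma_n$. At the other points of $\pi^{-1}(0)$ the stalk vanishes. Integration with respect to the Euler characteristic shows that the Lefschetz number on $H(Y_n,W)$ is $\chi_{\mathrm{top}}(\Gamma_n)$. The eigenvalues of monodromy are roots of unity, which gives the inequality.
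\end{proof}

\begin{lemma}\label{lem:extensions}
If $\Gamma_1$ is finite and $(V,v)\in\Gamma_2$, then $V$ is an extension of two representations belonging to $\Gamma_1$.
\end{lemma}

\begin{proof}
It suffices to find a subrepresentation of dimension $\delta$, since it and the quotient are then semistable, nilpotent, and critical. Suppose there is none.

Choose a composition series of $V$, and let $V'$ be its largest term with $\dim V'_3=1$. The arrows lower the series strictly, so $c_l(V_3)\subset V_1'$. By semistability, $a_1$ and $a_2$ have no common kernel. If $V_1'\neq0$, it follows that $V_2'\neq0$. Then $\theta(\dim V')\geq0$, with equality only for $\dim V'=\delta$, which is impossible. Hence $c_1=c_2=0$ on $V$, and the relations $\partial_{c_l}W=0$ reduce to their quadratic parts.

Some nonzero combination of $b_1,b_2$ has a kernel. So there are lines $L_2\subset V_2$ and $L_3\subset V_3$ with $b_l(L_2)\subset L_3$. The induced pair $\bar b$ of maps $V_2/L_2\to V_3/L_3$ is nonzero, since $\theta(0,2,1)>0$. For $w\in V_1$, the pair $\bar a(w)=(a_1w,a_2w)\bmod L_2$ satisfies $g_l(\bar a(w),\bar b)=0$ for $l=1,2$. As $\Gamma_1$ is finite, the linear map $\bar a:V_1\to\CC^2$ is not surjective. A line in its kernel, together with $L_2$ and $L_3$, is a subrepresentation of dimension $\delta$. This is a contradiction.
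\end{proof}

\subsection{An upper bound from a second potential}
The space $\Int(Y_2)$ does not depend on the potential, so any one potential bounds it. We use the potential of the once-punctured torus from \cite{LF}.

\begin{lemma}\label{lem:interior-two}
One has $\dim\Int(Y_2)\leq1$.
\end{lemma}

\begin{proof}
Take
\[
W_0=c_1b_1a_1+c_2b_2a_2+c_2b_1a_2c_1b_2a_1 .
\]
Then $\Gamma_1$ consists of two representations. The first, $V'$, has $a_1=b_2=1$, and the second, $V''$, has $a_2=b_1=1$. All other arrows vanish. The curves $g_1=0$ and $g_2=0$ meet transversally, so both critical points are nondegenerate. Hence $V'$ and $V''$ have no self-extensions over the Jacobian algebra.

An extension with subrepresentation $V''$ and quotient $V'$ is given by six off-diagonal entries $a_l^\#,b_l^\#,c_l^\#$. The derivatives of $W_0$ with respect to $c_1$, $c_2$, and $a_2$ give, respectively,
\[
a_1^\#+b_1^\#=0,\qquad c_1^\#=0,\qquad c_2^\#=0 .
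\]
The coboundaries form a three-dimensional space, since $\Hom(V',V'')=0$. Thus $\Ext^1(V',V'')=0$. Exchanging the subscripts $1$ and $2$ of the arrows preserves $W_0$ and gives $\Ext^1(V'',V')=0$.

By Lemma~\ref{lem:extensions}, every $V$ occurring in $\Gamma_2$ is a direct sum. In $V'\oplus V'$ and in $V''\oplus V''$, every vector lies in a subrepresentation of dimension $\delta$. So $\Gamma_2$ is the single point with $V=V'\oplus V''$ and both components of $v$ nonzero. The tangent space of the critical scheme there is an extension of $\Ext^1(V,V)=0$ by $V_1/\End(V)v=0$. The point is therefore nondegenerate, and $\dim H(Y_2,W_0)=1$. Apply Theorem~\ref{thm:summand}(2).
\end{proof}

\subsection{Exclusion of all potentials}
\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Suppose that $\cH_\delta$ and $\cH_{2\delta}$ lie in the spherical subalgebra. By Theorem~\ref{thm:summand}(2), $H(Y_n,W)=\Int(Y_n)$ for $n=1,2$.

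We begin in dimension $\delta$, as in \cite{Davison25}. The set $\Gamma_1$ is the intersection of the quadric $\PP^1\times\PP^1\subset\PP^3$ with a linear subspace of codimension at most two. It is the quadric, a smooth conic, a pair of lines, a line, two points, or a point of tangency. The Euler characteristics are $4,2,3,2,2,1$. By \eqref{eq:interior-one} and Lemma~\ref{lem:euler}, $\Gamma_1$ is a point of tangency $o$.

The differentials of $g_1$ and $g_2$ are linearly dependent at $o$. By \eqref{eq:abelian-potential}, the Hessian $h$ of $f$ at $o$ is degenerate. Suppose its corank is one. In suitable coordinates $f$ is then either $w_1^2+w_2^2+w_3^2+w_4^m$ with $m\geq3$, or $w_1^2+w_2^2+w_3^2$. In the first case $\dim H(Y_1,W)=m-1\geq2$. In the second, $H(Y_1,W)$ lies in degree three. Both contradict \eqref{eq:interior-one}. Hence
\begin{equation}\label{eq:corank}
\dim\ker h\geq2 .
\end{equation}

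We now compute $\Gamma_2$. Change the arrows linearly so that $a_2=b_2=0$ at $o$. By Lemma~\ref{lem:extensions}, every $V$ occurring in $\Gamma_2$ is a self-extension of $o$. So $a_1$ and $b_1$ are invertible, and we use them to identify the three vertex spaces. Denote the remaining four matrices by $X_1,\dots,X_4$. In this chart $f=\Tr F(X_1,\dots,X_4)$, where $F=W|_{a_1=b_1=1}$. The series $F$ has no constant or linear term, since $o$ is a critical point with value zero.

For a self-extension of $o$, the $X_l$ are strictly triangular with respect to a common line $\CC v'$. The framing condition says that $v$ lies on no invariant line. Equivalently, $v\notin\CC v'$ and $X_lv=\lambda_lv'$ with $\lambda\neq0$. These framed representations are therefore parametrized by $[\lambda]\in\PP^3$. All products $X_lX_{l'}$ vanish on them, so the cyclic derivatives reduce to
\[
\partial_lF(X)=\sum_{l'}h_{ll'}X_{l'} .
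\]
Thus $\Gamma_2\cong\PP(\ker h)$. Lemma~\ref{lem:euler} and \eqref{eq:corank} give $\dim H(Y_2,W)\geq2$. This contradicts Lemma~\ref{lem:interior-two}.

The assertion about characters follows from Theorem~\ref{thm:summand}(3).
\end{proof}

\begin{corollary}\label{cor:markov-subquiver}
Suppose that some quiver in the mutation class of a $2$-acyclic quiver $\widetilde Q$ contains the Markov quiver as a full subquiver. Then $\cH(\widetilde Q,W)$ is not spherically generated for any infinitely mutable potential $W$.
\end{corollary}

\begin{proof}
The components supported on a full subquiver form the CoHA of that subquiver with the restricted potential. Spherical generation therefore passes to full subquivers. Apply Corollary~\ref{cor:invariance} and Theorem~\ref{thm:markov}.
\end{proof}

\end{document}
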